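\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\an}{{\rm an}}
\newcommand{\Spec}{{\rm Spec\,}}

\begin{document}

\title[Contractible varieties and de Rham $K(\pi,1)$]{Contractible varieties and the de Rham $K(\pi,1)$ property}
\author{Claude}
\date{Autonomous unpublished manuscript}

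\begin{abstract}
If $X$ is a smooth connected complex variety, the cohomology of the Tannaka group of the flat connections on $X$ maps to their de Rham cohomology. One calls $X$ a de Rham $K(\pi,1)$ if this map is always bijective. The corresponding properties for finite \'etale covers and for regular singular connections depend only on the homotopy type of $X(\C)$.

We show that the de Rham property does not. It fails for a contractible fourfold, and every smooth variety is homotopy equivalent to one for which it fails. More generally, a smooth quasi-affine variety with finite fundamental group and finitely generated ring of functions can be a de Rham $K(\pi,1)$ only if it is affine. We also construct a group with a finite classifying space which is good in the sense of Serre, but not algebraically good.
\end{abstract}
\maketitle

\section{Introduction}
If $X$ is a smooth connected variety over $\C$ and $x\in X(\C)$ is a point, the vector bundles on $X$ with a flat connection form a neutral Tannaka category $\sC(X)$. No condition is imposed at infinity. We write $G(X)$ for its Tannaka group at $x$. For a connection $\sV$ with fiber $V$ at $x$, there are natural homomorphisms
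\begin{equation}\label{1.1}
\delta^i: H^i(G(X),V)\to H^i_{DR}(X,\sV).
\end{equation}
They are bijective for $i\le 1$ and injective for $i=2$ by \cite{EH}, Proposition 2.2. One says that $X$ is a de Rham $K(\pi,1)$ if they are bijective for all $i$ and all $\sV$. Curves and families of curves are studied from this point of view in \cite{EH}, \cite{BHT1}, \cite{BHT2}.

There are two older properties of the same kind. The first one compares the cohomology of the \'etale fundamental group with \'etale cohomology, with finite coefficients. The second one is \eqref{1.1} for regular singular connections and their Tannaka group. By the comparison theorems of Artin and Deligne, both depend only on the homotopy type of $X(\C)$. If $X(\C)$ is aspherical, the first one says that its fundamental group is good in the sense of Serre \cite{SeG}, I.2.6. The second one says that this group is algebraically good in the sense of Katzarkov, Pantev and To\"en \cite{KPT}, Section 4.3. Artin neighborhoods have both properties (for the second one see \cite{KPT} and \cite{Kw}, Section 6).

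Irregular singularities are the counterpart of wild ramification. In positive characteristic, wild ramification makes it easier to be a $K(\pi,1)$: by Achinger's theorem \cite{Ach}, every connected affine scheme is one. This leads to the following question. Does the de Rham $K(\pi,1)$ property depend only on the homotopy type, and does it at least follow from the two properties above? To our knowledge this has not been decided. We show that the answer to both parts is negative.

The obstruction comes from the boundary of $X$ in an affine hull. Let $X$ have dimension $n$ and be open in a normal affine variety, with nonempty complement of codimension $\ge 2$. Assume that the local fundamental groups along the complement have finite image in $\pi_1(X(\C))$. We show that taking global sections is then exact on $\sC(X)$ (Proposition \ref{prop3.1}). It follows that the classes in the image of \eqref{1.1} are represented by global forms, so
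\begin{equation}\label{1.2}
\delta^i=0 \quad {\rm for}\ i>n.
\end{equation}
On the other hand, the exponential of a general quadratic form has nonzero de Rham cohomology in some degree $>n$ (Proposition \ref{prop4.1}). Thus $X$ is not a de Rham $K(\pi,1)$ (Theorem \ref{thm4.2}). In particular, a quasi-affine de Rham $K(\pi,1)$ with finite fundamental group and finitely generated ring of functions is affine (Corollary \ref{cor4.3}).

This obstruction need not be visible in the homotopy type. The variety
\begin{equation}\label{1.3}
X=\{x_1y_1+x_2y_2=z^2-1\}\setminus\{x_1=x_2=0,\ z=-1\},
\end{equation}
which goes back to Winkelmann \cite{Win}, is contractible. We give explicit connections of rank one on it for which $\delta^4$, resp.\ $\delta^5$, is not surjective (Theorem \ref{thm5.2}). Consequently, no condition on the homotopy type which is fulfilled by some smooth variety implies the de Rham $K(\pi,1)$ property (Corollary \ref{cor5.3}).

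We then compare the two topological properties with each other. We construct a residually finite group with a finite classifying space, which is good in the sense of Serre and is not algebraically good (Theorem \ref{thm6.1}).

Let us state the limits of these results. The varieties we obtain are not affine and have dimension $\ge 4$. We do not decide whether the de Rham $K(\pi,1)$ property of an affine variety, or of a variety of dimension $2$ or $3$, depends only on its homotopy type. Nor do we realize the group of Section 6 as the fundamental group of a smooth variety.

\section{The comparison homomorphism}
Let $X$ be a smooth connected variety over $\C$. For $\sV$ in $\sC(X)$, we denote by $H^i_{DR}(X,\sV)$ the hypercohomology of $\Omega^\bullet_X\otimes\sV$ in the Zariski topology, and by $\sV^\nabla$ the local system of flat sections on $X^\an$. For $f\in\sO(X)$ we set
$$\sE^f=(\sO_X,\ d+df).$$

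We use the description of \eqref{1.1} given in \cite{EH}, Section 2. For $i\ge 1$, a class in $H^i(G(X),V)$ is represented by an exact sequence
\begin{equation}\label{2.1}
\epsilon:\quad 0\to\sV\to\sV_i\to\cdots\to\sV_1\to(\sO_X,d)\to 0
\end{equation}
in $\sC(X)$. Cutting $\epsilon$ into short exact sequences and composing their connecting homomorphisms, one obtains
$$\partial_\epsilon:H^0_{DR}(X,\sO_X)\to H^i_{DR}(X,\sV).$$
Then $\delta^i$ sends the class of $\epsilon$ to $\partial_\epsilon(1)$.

\begin{defn}\label{defn2.1}
The variety $X$ is a de Rham $K(\pi,1)$ if $\delta^i$ is bijective for every $i$ and every object of $\sC(X)$.
\end{defn}

\begin{lem}\label{lem2.2}
Let $i\ge 1$ and let $\alpha\in H^i_{DR}(X,\sV)$ lie in the image of $\delta^i$.
\begin{itemize}
\item[(i)] If $g:X'\to X$ is a morphism of smooth connected varieties, then $g^*\alpha$ lies in the image of $\delta^i$ for $X'$.
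\item[(ii)] Let $\tau:T^\bullet\to H^\bullet_{DR}(X,-)$ be a morphism of cohomological functors on $\sC(X)$, which is bijective in degree $0$. Then $\alpha$ lies in the image of $\tau$.
\item[(iii)] If $X^\an$ is simply connected, then $\alpha$ maps to $0$ in $H^i(X^\an,\sV^\nabla)$.
\end{itemize}
\end{lem}
\begin{proof}
Write $\alpha=\partial_\epsilon(1)$. Since $g^*$ is exact on connections, one has $g^*\alpha=\partial_{g^*\epsilon}(1)$. This is (i). For (ii), lift $1$ to $T^0(\sO_X)$ and apply the connecting homomorphisms of $T^\bullet$, which commute with $\tau$. For (iii), the map to analytic cohomology commutes with the connecting homomorphisms as well. These vanish on the analytic side, as every short exact sequence of local systems on $X^\an$ splits.
\end{proof}

\section{The complex of global forms}
In this section and in the next one, $Y$ is a normal irreducible affine variety of dimension $n$, and $j:X\hookrightarrow Y$ is a smooth open subvariety. We assume that $Z=Y\setminus X$ is nonempty, of dimension $n-c$ with $c\ge 2$. We also make the following assumption.
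\begin{itemize}
\item[(F)] Every point of $Z^\an$ has a connected open neighborhood $U\subset Y^\an$ such that $\pi_1(U\cap X^\an)\to\pi_1(X^\an)$ has finite image.
\end{itemize}
Here $U\cap X^\an$ is connected because $Y$ is normal. Condition (F) holds if $\pi_1(X^\an)$ is finite. It also holds if $Y$ is smooth, since a ball stays simply connected when one removes an analytic subset of codimension $\ge2$.

\begin{prop}\label{prop3.1}
For every $p$, the functor $\sV\mapsto\Gamma(X,\Omega^p_X\otimes\sV)$ is exact on $\sC(X)$.
\end{prop}
\begin{proof}
A reflexive coherent sheaf on a normal variety is the direct image of its restriction to the complement of any closed subset of codimension $\ge2$ (\cite{Har}, Proposition 1.6). The same is true on a normal analytic space, for closed analytic subsets (\cite{SeP}, Proposition 7). Let $\sF$ be a vector bundle on $X$, and let $\bar\sF$ be the bidual of a coherent extension of $\sF$ to $Y$. Then $\bar\sF$ and $\bar\sF^\an$ are reflexive. Therefore $j_*\sF=\bar\sF$ is coherent, and the natural map
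\begin{equation}\label{3.1}
(j_*\sF)^\an\to j^\an_*(\sF^\an)
\end{equation}
is an isomorphism.

Let now $\sV\to\sV''$ be a surjection in $\sC(X)$. We claim that
\begin{equation}\label{3.2}
j_*(\Omega^p_X\otimes\sV)\to j_*(\Omega^p_X\otimes\sV'')
\end{equation}
is surjective. Both sheaves are coherent, so this can be checked on $Y^\an$. It is clear over $X^\an$. Let $U$ be as in (F). On $U\cap X^\an$, the local system $\sV^\nabla$ has finite monodromy. By Maschke's theorem, $\sV^\nabla\to(\sV'')^\nabla$ has a section there. Tensoring it with $\Omega^p_{X^\an}$ and applying $j^\an_*$, we obtain via \eqref{3.1} a section over $U$ of the analytification of \eqref{3.2}. This proves the claim.

As $Y$ is affine, \eqref{3.2} is surjective on global sections. Since $\Gamma(X,-)$ is left exact, the proposition follows.
\end{proof}

\begin{cor}\label{cor3.2}
Every class in the image of $\delta^i$ is represented by a closed form in $\Gamma(X,\Omega^i_X\otimes\sV)$. In particular $\delta^i=0$ for $i>n$.
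\end{cor}
\begin{proof}
By Proposition \ref{prop3.1}, the groups
$$T^i(\sV)=H^i\big(\Gamma(X,\Omega^\bullet_X\otimes\sV)\big)$$
form a cohomological functor on $\sC(X)$. The natural map $\Gamma\to R\Gamma$ induces a morphism $T^\bullet\to H^\bullet_{DR}(X,-)$, which is bijective in degree $0$. We apply Lemma \ref{lem2.2} (ii).
\end{proof}

\section{The cohomology of a Gaussian connection}
We keep the assumptions of Section 3. We fix a closed embedding $Y\subset\A^N$ and denote by $\iota:X\to\A^N$ the induced immersion. For direct images of algebraic $\sD$-modules and for the Riemann-Hilbert correspondence we refer to \cite{HTT}.

\begin{prop}\label{prop4.1}
There is an integer $i\ge n+c-1$ such that, for a general quadratic form $q$ on $\A^N$, one has $H^i_{DR}(X,\sE^{q})\neq0$.
\end{prop}
\begin{proof}
The direct image $\iota_+\sO_X$ is a bounded complex of $\sD$-modules on $\A^N$. Its cohomology modules $M^k=\sH^k(\iota_+\sO_X)$ are holonomic. Let $a:\A^N\to\Spec\C$ be the structure map. By the projection formula,
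\begin{equation}\label{4.1}
H^{n+k}_{DR}(X,\sE^q)=H^k\big(a_+(\iota_+\sO_X\otimes\sE^q)\big).
\end{equation}
We take $q$ such that Lemma \ref{lemA.1} of the Appendix applies to each of the finitely many nonzero $M^k$. Then $a_+(M^k\otimes\sE^q)$ is concentrated in degree $0$, and it is nonzero whenever $M^k$ is. So the spectral sequence which computes the right hand side of \eqref{4.1} from the $M^k$ degenerates, and
\begin{equation}\label{4.2}
H^{n+k}_{DR}(X,\sE^q)\neq 0\iff M^k\neq0 .
\end{equation}

It remains to find $k\ge c-1$ with $M^k\neq0$. Assume there is none. The module $\sO_X$ is regular holonomic, so the analytic de Rham complex of $\iota_+\sO_X$ is $K=R\iota^\an_*\C[n]$. By our assumption, $K$ lies in perverse degrees $\le c-2$. This means that
$$\dim{\rm Supp}\,\sH^m(K)\le c-2-m\quad\text{for all } m.$$
For $m=2c-1-n$ we obtain
\begin{equation}\label{4.3}
\dim{\rm Supp}\,R^{2c-1}\iota^\an_*\C\le n-c-1 .
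\end{equation}

Choose a Whitney stratification of $Y$ having $X$ as a stratum, and let $S\subset Z$ be a stratum of dimension $n-c$. It is open in $Z$. By local triviality (\cite{GM}, I.1.4), each point of $S$ has a basis of neighborhoods in $Y^\an$ whose intersections with $X^\an$ are of the shape
$$B\times L\times(0,\varepsilon).$$
Here $B$ is a ball of real dimension $2(n-c)$, and the link $L$ is a nonempty compact manifold without boundary, of real dimension $2c-1$. As $X^\an$ is orientable, so is $L$. Hence the stalk of $R^{2c-1}\iota^\an_*\C$ at each point of $S$ is $H^{2c-1}(L,\C)\neq0$. This contradicts \eqref{4.3}.
\end{proof}

Since $n+c-1>n$, Corollary \ref{cor3.2} and Proposition \ref{prop4.1} together yield

\begin{thm}\label{thm4.2}
Let $X$ be a smooth open subvariety of a normal affine variety of dimension $n$, with nonempty complement of codimension $\ge2$, and assume {\rm(F)}. Then there are a connection of rank one on $X$ and an integer $i>n$ for which $\delta^i$ is zero while its target is not. In particular, $X$ is not a de Rham $K(\pi,1)$.
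\end{thm}

\begin{cor}\label{cor4.3}
Let $X$ be a smooth connected quasi-affine variety such that $\sO(X)$ is finitely generated and $\pi_1(X^\an)$ is finite. If $X$ is a de Rham $K(\pi,1)$, then $X$ is affine.
\end{cor}
\begin{proof}
The variety $Y=\Spec\sO(X)$ is normal, and $X\to Y$ is an open immersion. Its complement contains no prime divisor $D$. Indeed, as $Y$ is affine, $\sO_Y(D)$ has a global section with a pole along $D$, and this would be a function on $X$ which does not lie in $\sO(Y)$. Condition (F) holds. So the complement is empty by Theorem \ref{thm4.2}.
\end{proof}

\section{The contractible examples}
Let $r\ge2$, and let $P\in\C[z]$ be a polynomial of degree $k+1\ge 2$ with simple roots $a_0,\dots,a_k$. We set
\begin{gather*}
Y=\{x_1y_1+\cdots+x_ry_r=P(z)\}\subset\A^{2r+1},\\
Z=\{x_1=\cdots=x_r=0,\ z\in\{a_1,\dots,a_k\}\},\qquad X=Y\setminus Z .
\end{gather*}
Then $Y$ is smooth affine of dimension $2r$. The subvariety $Z$ has codimension $r$ and is the disjoint union of $k$ affine spaces with coordinates $y_1,\dots,y_r$.

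Varieties of this shape are due to Winkelmann \cite{Win} and to Asok, Doran and Fasel \cite{AD}, \cite{ADF}, who study their contractibility in the topological and in the motivic sense. We include a short proof of what we need.

\begin{prop}\label{prop5.1}
The manifold $X^\an$ is contractible, and $Y^\an$ is simply connected.
\end{prop}
\begin{proof}
Let $p:X\to\A^r$ be given by $(x_1,\dots,x_r)$. Over $x_l\neq0$ one solves the equation for $y_l$. So over $\A^r\setminus\{0\}$, the map $p$ is a locally trivial bundle with fiber $\A^r$. As $r\ge2$, the open set $p^{-1}(\A^r\setminus\{0\})$ is simply connected. It is Zariski dense in the smooth varieties $X$ and $Y$, which are therefore simply connected as well.

The fiber $p^{-1}(0)$ is the affine space defined by $z=a_0$. Along it $p$ is smooth, because $P'(a_0)\neq0$. Thus $p$ is smooth and all its fibers are isomorphic to $\A^r$. By base change for cohomology with compact supports, the trace map $Rp^\an_!\Z\to\Z[-2r]$ is an isomorphism. Consequently $H^i_c(X^\an,\Z)$ is $\Z$ for $i=4r$ and is zero otherwise. By Poincar\'e duality, $X^\an$ has the integral homology of a point. The theorems of Hurewicz and Whitehead show that it is contractible.
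\end{proof}

In particular, all finite \'etale covers and all regular singular connections on $X$ are trivial, and the corresponding cohomology groups vanish in positive degree. So $X$ is a $K(\pi,1)$ in the \'etale sense and for regular singular connections. By Theorem \ref{thm4.2} it is not a de Rham $K(\pi,1)$. We now make this explicit, and show that the failure can already occur in degree $\dim X$.

\begin{thm}\label{thm5.2}
The contractible variety $X$ is not a de Rham $K(\pi,1)$. More precisely, one has the following.
\begin{itemize}
\item[(i)] For $q=y_1^2+\cdots+y_r^2$, the space $H^{3r-1}_{DR}(X,\sE^q)$ has dimension $k$, and $\delta^{3r-1}=0$.
\item[(ii)] Let $P=z^2-1$, and let $\omega$ be a nonzero volume form on the quadric $Y$ which is invariant under the special orthogonal group. Then the class of $\omega$ in $H^{2r}_{DR}(X,\sE^{y_1})$ is not in the image of $\delta^{2r}$.
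\end{itemize}
\end{thm}
\begin{proof}
For $\sV$ in $\sC(Y)$ one has the Gysin sequence
\begin{multline}\label{5.1}
H^{i-2r}_{DR}(Z,\sV)\to H^i_{DR}(Y,\sV)\to H^i_{DR}(X,\sV)\\
\to H^{i+1-2r}_{DR}(Z,\sV)\to H^{i+1}_{DR}(Y,\sV).
\end{multline}
As $Y$ is affine, $H^i_{DR}(Y,\sV)=0$ for $i>2r$. Since $3r-1>2r$, we obtain
$$H^{3r-1}_{DR}(X,\sE^q)\cong H^r_{DR}(Z,\sE^q).$$
The operator $\partial_y+2y$ on $\C[y]$ raises the degree by exactly one, so it is injective with a cokernel of dimension $1$. By the K\"unneth formula, $H^r_{DR}(\A^r,\sE^q)$ has dimension $1$. Together with Corollary \ref{cor3.2}, this proves (i).

We turn to (ii). The restriction $\sC(Y)\to\sC(X)$ is an equivalence. Indeed, for $\sV$ in $\sC(X)$, the sheaf $j_*\sV$ is coherent and carries a flat connection, so it is locally free, and $j_*$ is a quasi-inverse. Thus every sequence \eqref{2.1} on $X$ extends to $Y$, and the image of $\delta^{2r}$ for $X$ is the restriction of the image of $\delta^{2r}$ for $Y$.

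Since $e^{-y_1}$ is not a polynomial, $H^0_{DR}(Z,\sE^{y_1})=0$. By \eqref{5.1}, the restriction
$$H^{2r}_{DR}(Y,\sE^{y_1})\to H^{2r}_{DR}(X,\sE^{y_1})$$
is injective. So it is enough to see that the class of $\omega$ on $Y$ is not in the image of $\delta^{2r}$. Multiplication by $e^{y_1}$ identifies the analytic de Rham complex of $\sE^{y_1}$ with the untwisted one. By Lemma \ref{lem2.2} (iii) and Proposition \ref{prop5.1}, we are reduced to showing that $e^{y_1}\omega$ has a nonzero period on $Y^\an$.

Consider the real form of the quadric given by $y_l=-\bar x_l$ and $z=\bar z$. It is the sphere
$$\Sigma=\{|x_1|^2+\cdots+|x_r|^2+z^2=1\}.$$
The form $\omega$ restricts to a nonzero constant multiple of its round volume form. The rotation $(x_1,y_1)\mapsto(e^{i\theta}x_1,e^{-i\theta}y_1)$ preserves $\Sigma$ and $\omega$, so $\int_\Sigma y_1^m\omega=0$ for $m\ge1$. Hence
$$\int_\Sigma e^{y_1}\omega=\int_\Sigma\omega\neq0,$$
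which proves (ii).
\end{proof}

For $r=2$, $P=z^2-1$ and $a_0=1$, one finds the fourfold \eqref{1.3}, and the degrees in Theorem \ref{thm5.2} are $5$ and $4$.

\begin{cor}\label{cor5.3}
Let $T$ be any smooth connected variety, and let $X$ be the fourfold \eqref{1.3}. Then the projection $X\times T\to T$ is a homotopy equivalence, and $X\times T$ is not a de Rham $K(\pi,1)$. In particular, in every dimension $\ge4$ there is a smooth contractible variety which is not a de Rham $K(\pi,1)$.
\end{cor}
\begin{proof}
The first assertion follows from Proposition \ref{prop5.1}. Let $\alpha$ be a class on $X$ which is not in the image of $\delta^5$. Its pull-back to $X\times T$ restricts to $\alpha$ on $X\times\{t\}$. By Lemma \ref{lem2.2} (i), this pull-back is not in the image of $\delta^5$ either. For the last assertion, take for $T$ an affine space.
\end{proof}

\section{The two notions of goodness}
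A group $\Gamma$ is good in the sense of Serre if $H^i(\hat\Gamma,M)\to H^i(\Gamma,M)$ is bijective for all $i$ and all finite $\Gamma$-modules $M$, where $\hat\Gamma$ is the profinite completion. It is algebraically good if $H^i(\Gamma^{\rm alg},V)\to H^i(\Gamma,V)$ is bijective for all $i$ and all finite dimensional complex representations $V$, where $\Gamma^{\rm alg}$ is the pro-algebraic completion.

Polycyclic groups are good in the sense of Serre (\cite{SeG}, I.2.6, Exercise 2). We shall also use the following criterion (\cite{GJZ}, Proposition 3.6). Let $\Gamma=A*_CB$, where $A$, $B$, $C$ are good. Assume that $\Gamma$ is residually finite, that $A$, $B$, $C$ are closed in its profinite topology, and that this topology induces the full profinite topology on each of them. Then $\Gamma$ is good.

Let $\varphi=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $A=\Z^2\rtimes_\varphi\langle t\rangle$. Let $B$ be the group of upper unitriangular $3\times3$ integral matrices, with its standard generators $u,v$. Its center is generated by $[u,v]$. We identify $t$ with $[u,v]$ and set
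\begin{equation}\label{6.1}
\Gamma=A*_CB,\qquad C=\langle t\rangle .
\end{equation}

\begin{thm}\label{thm6.1}
The group $\Gamma$ has a finite classifying space, is residually finite, and is good in the sense of Serre. The map $H^2(\Gamma^{\rm alg},\C)\to H^2(\Gamma,\C)$ is not surjective, so $\Gamma$ is not algebraically good.
\end{thm}
\begin{proof}
The groups $A$ and $B$ are fundamental groups of closed aspherical orientable $3$-manifolds. Joining these by a cylinder gives a finite classifying space for $\Gamma$.

For $m\ge1$, choose a positive multiple $e$ of $m$ with $\varphi^e\equiv1$ modulo $m$. Let $A_m=(\Z/m)^2\rtimes\Z/e$, and let $B_m$ be the reduction of $B$ modulo $e$. The element $t$ has order $e$ in both groups, so there is a surjection
$$\Gamma\to\Gamma_m=A_m*_{\Z/e}B_m .$$
The group $\Gamma_m$ is virtually free, hence residually finite. So its finite subgroups are closed in the profinite topology, and each of them injects into a finite quotient. The kernel of $A\to A_m$ lies in every normal subgroup of $A$ of index dividing $m$. The same holds for $B\to B_m$, whose kernel is generated by $u^e,v^e,t^e$, and for $C\to\Z/e$. Therefore $\Gamma$ induces the full profinite topology on $A$, $B$ and $C$.

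An element of $A\setminus C$, or of $B\setminus C$, stays outside of the image of $C$ for all large $m$. So a reduced word in $\Gamma$ stays reduced in $\Gamma_m$ for all large $m$. It follows that an element outside of $A$, resp.\ $B$, maps outside of $A_m$, resp.\ $B_m$, for some $m$. Thus $A$, $B$ and $C=A\cap B$ are closed. Since $A$ is closed, is residually finite and carries its full profinite topology, $\Gamma$ is residually finite. By the criterion above, $\Gamma$ is good.

Let now $\rho:\Gamma\to GL(V)$ be a finite dimensional complex representation. We claim that $\rho$ is trivial on $m\Z^2\subset A$ for some $m\ge1$. Each generalized eigenspace of $\rho(t)$ is stable under $B$, and the commutator $t$ has determinant $1$ on it. So the eigenvalues of $\rho(t)$ are roots of unity. The finitely many characters of $\Z^2$ which occur in $V$ are permuted by $\varphi$. As $(\varphi^l-1)\Z^2$ has finite index in $\Z^2$ for all $l\ge1$, these characters have finite order. Hence some $m\Z^2$ acts unipotently. The logarithm then defines a linear map
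$$m\Z^2\otimes\C\to{\rm End}(V)$$
which intertwines $\varphi$ with the conjugation by $\rho(t)$. The eigenvalues of this conjugation are roots of unity, and those of $\varphi$ are not. So the map is zero, which proves the claim.

A class $\alpha$ in the image of $H^2(\Gamma^{\rm alg},\C)$ is represented by a $2$-extension of finite dimensional representations. We apply the claim to the direct sum of its terms. It shows that $\alpha|_A$ comes from $H^2(A/m\Z^2,\C)$ for some $m$. This space is zero, since $A/m\Z^2$ is virtually cyclic. So $\alpha|_A=0$.

On the other hand, $H^1(A,\C)=\C$, so $H^2(A,\C)=\C$ by Poincar\'e duality. Since $H^2(C,\C)=0$, the Mayer-Vietoris sequence of \eqref{6.1} shows that $H^2(\Gamma,\C)\to H^2(A,\C)$ is surjective. Any class with nonzero restriction to $A$ is therefore outside of the image of $H^2(\Gamma^{\rm alg},\C)$.
\end{proof}

\appendix
\section{Holonomic modules and quadratic forms}
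In this Appendix we prove the lemma used in Section 4. It is a variant of the familiar argument in which one twists by the exponential of a general linear form and reads the cohomology off the Fourier transform (see \cite{KL}). The quadratic twist has the advantage that the cohomology never vanishes altogether.

Let $W=\C\langle t_1,\dots,t_N,\partial_1,\dots,\partial_N\rangle$ be the Weyl algebra. We identify $\sD$-modules on $\A^N$ with $W$-modules. For a quadratic form $q$ we set
$$\eta_l=\partial_l+\partial q/\partial t_l\in W,\qquad l=1,\dots,N .$$
These elements commute. For a $W$-module $M$, the complex $a_+(M\otimes\sE^q)$ is the Koszul complex of $\eta_1,\dots,\eta_N$ on $M$, placed in degrees $-N,\dots,0$.

\begin{lem}\label{lemA.1}
Let $M\neq0$ be a holonomic $W$-module. For all $q$ in a dense Zariski open set of quadratic forms, the cohomology of $a_+(M\otimes\sE^q)$ is concentrated in degree $0$ and is not zero.
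\end{lem}
\begin{proof}
We give $W$ the Bernstein filtration, in which the $t_l$ and the $\partial_l$ have degree $1$, and we choose a good filtration on $M$. The support of ${\rm gr}\,M$ is a closed cone $\Lambda\subset\C^{2N}$ of dimension $N$. The symbols of the $\eta_l$ cut out a Lagrangian linear subspace $L_q\subset\C^{2N}$. As $q$ varies, the $L_q$ fill a dense open subset of the Lagrangian Grassmannian.

The symplectic group acts transitively on $\P^{2N-1}$, and both $\P(\Lambda)$ and $\P(L_q)$ have dimension $N-1$. By Kleiman's theorem on general translates (\cite{Kl}, Theorem 2), they are disjoint for general $q$. For such a $q$, the quotient of ${\rm gr}\,M$ by the symbols of the $\eta_l$ is finite dimensional. Hence ${\rm gr}\,M$ is finitely generated over the polynomial ring in these symbols, and $M$ is finitely generated over $R=\C[\eta_1,\dots,\eta_N]$.

The operators $-t_l$ commute with each other and satisfy $[-t_l,\eta_m]=\delta_{lm}$. So they define a flat connection on the coherent $R$-module $M$. Therefore $M$ is locally free over $R$, and its rank is positive as $M\neq0$. Consequently the Koszul complex is a resolution of the fiber $M/(\eta_1,\dots,\eta_N)M$, and this fiber is not zero.
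\end{proof}

\begin{thebibliography}{99}
\bibitem{Ach} Achinger, P.: Wild ramification and $K(\pi,1)$ spaces, Invent. Math. {\bf 210} (2017), 453--499.
\bibitem{AD} Asok, A., Doran, B.: On unipotent quotients and some $\A^1$-contractible smooth schemes, Int. Math. Res. Pap. (2007).
\bibitem{ADF} Asok, A., Doran, B., Fasel, J.: Smooth models of motivic spheres and the clutching construction, Int. Math. Res. Not. (2017), 1890--1925.
\bibitem{BHT1} Bao, V.~Q., Hai, P.~H., Thinh, D.~V.: Cohomology of the differential fundamental group of algebraic curves, preprint (2025).
\bibitem{BHT2} Bao, V.~Q., Hai, P.~H., Thinh, D.~V.: Tannakian duality and Gauss-Manin connections for a family of curves, preprint (2025).
\bibitem{EH} Esnault, H., Hai, P.~H.: The Gau{\ss}-Manin connection and Tannaka duality, Int. Math. Res. Not. (2006).
\bibitem{GM} Goresky, M., MacPherson, R.: Stratified Morse theory, Springer (1988).
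\bibitem{GJZ} Grunewald, F., Jaikin-Zapirain, A., Zalesskii, P.: Cohomological goodness and the profinite completion of Bianchi groups, Duke Math. J. {\bf 144} (2008), 53--72.
\bibitem{Har} Hartshorne, R.: Stable reflexive sheaves, Math. Ann. {\bf 254} (1980), 121--176.
\bibitem{HTT} Hotta, R., Takeuchi, K., Tanisaki, T.: $D$-modules, perverse sheaves, and representation theory, Progress in Math. {\bf 236}, Birkh\"auser (2008).
\bibitem{KL} Katz, N., Laumon, G.: Transformation de Fourier et majoration de sommes exponentielles, Publ. Math. IH\'ES {\bf 62} (1985), 145--202.
\bibitem{KPT} Katzarkov, L., Pantev, T., To\"en, B.: Algebraic and topological aspects of the schematization functor, Compos. Math. {\bf 145} (2009), 633--686.
\bibitem{Kl} Kleiman, S.: The transversality of a general translate, Compos. Math. {\bf 28} (1974), 287--297.
\bibitem{Kw} Kweon, H.~J.: A uniform construction of cohomology theories of varieties via fundamental groupoids, arXiv:2602.12718.
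\bibitem{SeG} Serre, J.-P.: Cohomologie galoisienne, 5th edition, Lecture Notes in Math. {\bf 5}, Springer (1994).
\bibitem{SeP} Serre, J.-P.: Prolongement de faisceaux analytiques coh\'erents, Ann. Inst. Fourier {\bf 16} (1966), 363--374.
\bibitem{Win} Winkelmann, J.: On free holomorphic $\C$-actions on $\C^n$ and homogeneous Stein manifolds, Math. Ann. {\bf 286} (1990), 593--612.
\end{thebibliography}

\end{document}
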